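\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\na{\nabla}
\def\cH{\mathcal H_z}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dimension reduction for the GPE]{Dimension reduction for anisotropic
Bose-Einstein condensates up to the caustic and in the Thomas-Fermi regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

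\begin{abstract}
We consider the three-dimensional Gross-Pitaevskii equation in a strongly
anisotropic trap, with confinement parameter $\eps$, semiclassical parameter
$\alpha$ and coupling $\lambda\in[\alpha,1]$. For $\lambda=\alpha$, Bao,
Le~Treust and M\'ehats reduced the dimension with an error $O(\eps^2+\alpha)$
on a short time interval. We prove their estimates on every compact interval
before the first caustic, and show that they can fail at the caustic. We then
treat the whole range of couplings, including the supercritical case
$\lambda=1$. For data prepared on the nonlinear transversal ground state, a
reduced equation with non-polynomial nonlinearity has an error $O(\eps^2)$,
uniformly as long as $\lambda\eps^2/\alpha$ is bounded. The error of the usual
cubic model is exactly of order $\min(1,\lambda^2\eps^2/\alpha^2)$.
\end{abstract}
\maketitle

\section{Introduction and main results}

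This paper concerns the passage from three dimensions to one or two for a
strongly interacting Bose-Einstein condensate. In dimensionless form, the
condensate obeys the Gross-Pitaevskii equation (GPE)
\begin{equation}\label{GPE0}
i\pa_t\psi=-\frac12\Delta_{x,z}\psi
+\frac12\Big(|x|^2+\frac{|z|^2}{\eps^4}\Big)\psi+\beta|\psi|^2\psi,
\qquad \|\psi\|_{L^2}=1 .
\end{equation}
Here $x\in\RR^n$, $z\in\RR^d$ and $n+d=3$, with $n=2$ for a disk and $n=1$ for a
cigar. The number $\eps^2$ is the ratio of the trap frequencies, and $\beta>0$
measures the interaction. From now on $\na$, $\dv$ and $\Delta$ act on $x$ only.

\subsection{Scaling assumptions}
Suppose that the cloud has longitudinal size $\alpha^{-1/2}$, and put
$\Psi(t,x,z)=\eps^{d/2}\alpha^{-n/4}e^{itd/2\eps^2}\psi(t,\alpha^{-1/2}x,\eps z)$.
Then
\begin{equation}\label{gpe}
i\alpha\pa_t\Psi=\frac{\alpha}{\eps^2}\cH\Psi-\frac{\alpha^2}{2}\Delta\Psi
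+\frac{|x|^2}{2}\Psi+\lambda|\Psi|^2\Psi,
\qquad \lambda=\beta\eps^{-d}\alpha^{1+n/2},
\end{equation}
where $\cH=\frac12(-\Delta_z+|z|^2-d)$ has spectrum $\mathbb N$ and ground state
$\omega_0=\pi^{-d/4}e^{-|z|^2/2}$. We assume $0<\alpha\le\lambda\le1$ and set
\begin{equation}\label{hdelta}
h=\frac{\alpha}{\lambda}\in[\alpha,1],\qquad
\delta=\frac{\eps^2}{h}=\frac{\lambda\eps^2}{\alpha}.
\end{equation}
Thus $h$ is the time scale of the nonlinearity, and $\delta$ is the ratio of the
interaction energy to the transversal gap. The value $\lambda=\alpha$ is the
regime of weakly nonlinear geometric optics. The value $\lambda=1$ is the
supercritical, or Thomas-Fermi, regime. There the interaction balances the trap,
as it does for a condensate near equilibrium.

For $\alpha=\lambda=1$ the limit $\eps\to0$ was justified in \cite{BMSW,BCM}.
The closest earlier work is that of Bao, Le~Treust and M\'ehats \cite{BLM},
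extended to dipolar gases in \cite{BLM2}. They take $\lambda=\alpha$ and WKB data
\begin{equation}\label{wkb}
\Psi(0,x,z)=A_0(x,z)e^{iS_0(x)/\alpha},
\end{equation}
and obtain an error $O(\eps^2+\alpha)$ up to a time that shrinks as a Sobolev
norm of $A_0$ grows. The case $\lambda=1$ is pointed out in
\cite[Remark~1.1]{BLM} but not treated. We determine how long their estimates
hold, and we justify a dimension reduction for all $\lambda\in[\alpha,1]$.

\subsection{Heuristics}
In both regimes we use the solution $S$ of the eikonal equation
\begin{equation}\label{eik}
\pa_tS+\tfrac12|\na S|^2+\tfrac12|x|^2=0,\qquad S(0)=S_0 .
\end{equation}
Its rays are $X(t,y)=y\cos t+\na S_0(y)\sin t$. When $\na^2S_0$ is bounded, the
\emph{first caustic time} $T_*\in(0,\pi)$ is given by
\[
\cot T_*=-\inf_{y\in\RR^n}\min\operatorname{spec}\na^2S_0(y).
\]
For $T<T_*$, the matrix $\na_yX$ is uniformly positive definite on
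$[0,T]\times\RR^n$. The method of characteristics (see \cite[\S2.1]{BLM}) then
defines $S$ on all of $[0,T]$.

\subsubsection*{a) Weakly nonlinear regime: averaging}
Let $\lambda=\alpha$. As in \cite{BLM}, the amplitude
$A^{\eps,\alpha}=e^{it\cH/\eps^2}e^{-iS/\alpha}\Psi$ solves
\begin{equation}\label{eqA}
\pa_tA+\na S\cdot\na A+\tfrac12A\Delta S=\tfrac{i\alpha}{2}\Delta A-iF^\eps(t,A),
\qquad A(0)=A_0,
\end{equation}
where $F^\eps(t,A)=F(t/\eps^2,A)$ and
$F(\tau,A)=e^{i\tau\cH}\big(|e^{-i\tau\cH}A|^2e^{-i\tau\cH}A\big)$. We put
\[
F^0(t,A)=F_{av}(A)=\frac1{2\pi}\int_0^{2\pi}F(\tau,A)\,d\tau .
\]
Then \eqref{eqA} defines $A^{\eps,\alpha}$ on the closed square
$(\eps,\alpha)\in[0,1]^2$, and the limit models are its edges $\eps=0$ and
$\alpha=0$. At a focus the density becomes large, so the transversal gap may no
longer dominate the interaction.

\subsubsection*{b) Stronger couplings: adiabatic approximation}
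If $h\ll1$, an error $\delta$ in the interaction potential shifts the phase by
$\delta/h$. The deformation of the transversal profile must therefore be kept.
For $s\ge0$, let $\chi_s(z)>0$ be the nonlinear ground state (Lemma~\ref{lem:gs}):
\begin{equation}\label{gs}
\ell_s\chi_s=0,\qquad \ell_s:=\cH+s\chi_s^2-\mu(s),\qquad \|\chi_s\|_{L^2}=1 .
\end{equation}
One expects $\Psi\approx\varphi(t,x)\chi_{\delta|\varphi|^2}(z)$, where
\begin{equation}\label{red}
i\alpha\pa_t\varphi=-\frac{\alpha^2}{2}\Delta\varphi+\frac{|x|^2}{2}\varphi
+\lambda f_\delta(|\varphi|^2)\varphi,\qquad
f_\delta(\rho)=\frac{\mu(\delta\rho)}{\delta}.
\end{equation}
This model is known formally in physics, see \cite{MD} and its references. At
$\delta=0$ it becomes the usual cubic model, with $f_0(\rho)=g\rho$ and
$g=(2\pi)^{-d/2}$. Following Grenier \cite{Gr} and Carles \cite{Ca07}, we write
\[
\varphi=ae^{i\phi/\alpha},\qquad \phi=S+\lambda\theta,\qquad v=\na\phi,\qquad \rho=|a|^2,
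\]
where
\begin{equation}\label{gren}
\left\{\begin{aligned}
&\pa_t\theta+\na S\cdot\na\theta+\tfrac\lambda2|\na\theta|^2+f_\delta(|a|^2)=0,
&&\theta(0)=0,\\
&\pa_ta+v\cdot\na a+\tfrac12a\dv v=\tfrac{i\alpha}2\Delta a, &&a(0)=a_0 .
\end{aligned}\right.
\end{equation}
For $\alpha=\delta=0$, the pair $(\rho,v)$ solves the Euler equations
\begin{equation}\label{euler}
\pa_t\rho+\dv(\rho v)=0,\qquad \pa_tv+v\cdot\na v+x+\lambda g\na\rho=0 .
\end{equation}

\subsection{Main results}
We write $\|\cdot\|$ for the $L^2$ norm and $\Lambda=(1+\cH)^{1/2}$. The space
$B^m=\{A\in H^m(\RR^3):(|x|+|z|)^mA\in L^2\}$ is normed by
\[
\|A\|_{B^m}^2=\sum_{|\gamma|\le m}\|\pa_x^\gamma A\|^2+\||x|^mA\|^2+\|\Lambda^mA\|^2,
\]
so that $e^{i\tau\cH}$ is an isometry of $B^m$. We denote by ${\tt SQ}_k$ the set
of real $C^k$ functions on $\RR^n$ whose derivatives of orders $2$ to $k$ are
bounded.

\subsubsection{The weakly nonlinear regime up to the caustic}

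\begin{theorem}\label{th1}
Let $m\ge3$ be an integer, $A_0\in B^m$ and $S_0\in{\tt SQ}_{m+3}$. Let $T$ be
any time in $(0,T_*)$. For all $(\eps,\alpha)\in[0,1]^2$, equation \eqref{eqA}
has a unique solution in $C([0,T];B^m)\cap C^1([0,T];B^{m-2})$, and it is bounded
in this space independently of $(\eps,\alpha)$. Moreover, on $[0,T]$,
\[
\|A^{\eps,\alpha}-A^{0,\alpha}\|_{B^{m-2}}\le C\eps^2,\qquad
\|A^{\eps,\alpha}-A^{\eps,0}\|_{B^{m-2}}\le C\alpha,
\]
with $C$ independent of $(\eps,\alpha)$. In particular
$\|A^{\eps,\alpha}-A^{0,0}\|_{B^{m-2}}\le C(\eps^2+\alpha)$.
\end{theorem}

In dimension three this contains Theorems 1.3 and 1.4 of \cite{BLM}, which
require $m\ge4$ and a short time. The next result shows that $T_*$ cannot be
reached in general.

\begin{theorem}\label{th2}
Let $\lambda=\alpha$ and $S_0=0$, so that $T_*=\pi/2$. Let
$A_0=a_0(x)\omega_0(z)$ with $a_0\in\mathcal S(\RR^n)$ and $\|a_0\|=1$. Put
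$N(t)=\|\cH^{1/2}\Psi(t)\|^2$. For $\eps,\alpha\in(0,1]$:
\begin{enumerate}[(i)]
\item $N(t)\le C\eps^2/\alpha$ for all $t\in\RR$.
\item For each $K>0$ there is $c>0$ such that $\alpha\le K\eps^{4/n}$ implies
\[
\sup_{0\le t<T_*}\|A^{\eps,\alpha}(t)-A^{0,\alpha}(t)\|_{B^1}^2
\ge\sup_{0\le t<T_*}N(t)\ge c .
\]
\end{enumerate}
\end{theorem}

For a disk, the transversal excitation thus tends to zero uniformly in time if
and only if $\eps^2/\alpha\to0$. For a cigar with fixed $\beta$ one has
$\alpha=\eps^4/\beta^2$, so the reduction of \cite{BLM} breaks down at the first
focus.

\subsubsection{The whole range of couplings}
Now let $a_0\in\mathcal S(\RR^n)$ with $\|a_0\|=1$, and let $S_0\in{\tt SQ}_k$
for all $k$. For $p=(\alpha,\lambda,\delta)\in[0,1]^2\times[0,\infty)$, let
$T(p)\le T_*$ be the lifespan of the $H^\infty$ solution of \eqref{gren}. It is
positive and lower semicontinuous (Proposition~\ref{prop:gren}). Fix
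$\alpha_0\in(0,1]$, $\delta_0>0$ and a compact interval $I\subset[0,1]$, and let
\begin{equation}\label{K}
\cK=[0,\alpha_0]\times I\times[0,\delta_0],\qquad 0<T<\min_{p\in\cK}T(p).
\end{equation}
Two choices are of interest. One may take $\alpha_0=1$, $I=[0,1]$, any
$\delta_0$, and $T$ small. One may also take $I=\{1\}$, any $T$ less than the
lifespan $T(0,1,0)$ of the Euler flow, and $\alpha_0,\delta_0$ small.

A dot denotes the material derivative $\pa_t+v\cdot\na$, and a prime the
derivative in $s$. We set
\begin{equation}\label{defu}
\chi=\chi_{\delta\rho},\qquad
\zeta=\delta^2\dot\rho\,(\ell_s^{-1}\chi_s')\big|_{s=\delta\rho},\qquad
u=a(\chi+ih\zeta),
\end{equation}
where $\ell_s$ is inverted on $\chi_s^\perp$. For a solution $\Psi$ of
\eqref{gpe}, we define
\[
U=e^{-i\phi/\alpha}\Psi,\qquad w=U-u,\qquad q=|\Psi|^2-\rho\chi^2,
\]
\[
\cE(t)=\frac{h\alpha}2\|\na w\|^2+\frac1\delta\|\Lambda w_\perp\|^2+\|q\|^2+h^2\|w\|^2 .
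\]
Here $w_\perp(t,x,\cdot)$ is the component of $w(t,x,\cdot)$ orthogonal to
$\chi(t,x,\cdot)$ in $L^2(\RR^d)$.

\begin{theorem}\label{th3}
Assume \eqref{K}. There is $C$ such that, whenever $\eps>0$,
$0<\alpha\le\lambda$ and $(\alpha,\lambda,\delta)\in\cK$, every solution
$\Psi\in C(\RR;B^1)$ of \eqref{gpe} satisfies
\begin{equation}\label{main}
\sup_{0\le t\le T}\cE(t)\le C\big(\cE(0)+h^4\delta^3\big).
\end{equation}
In particular, for the data \eqref{wkb}, the error
$e=\sup_{[0,T]}\|\Psi-\varphi\chi_{\delta|\varphi|^2}\|$ is bounded as follows.
\begin{enumerate}[(a)]
\item If $A_0=u(0)$, then $e\le C\eps^2\sqrt\delta$.
\item If $A_0=a_0\chi_{\delta|a_0|^2}$, then $e\le C\delta^{3/2}$. If also
$\Delta S_0=0$, then $e\le C\eps^2\sqrt\delta$.
\item If $A_0=a_0\omega_0$, then $e\le C\sqrt\delta/h$.
\end{enumerate}
\end{theorem}

In case (a) the rate $\eps^2$ of \cite{BLM} thus holds uniformly for
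$\lambda\in[\alpha,1]$, even when $\delta$ is not small. No lower bound on the
density is assumed. The theorem also determines the accuracy of the cubic model.
Let $\varphi^0$ be the function $\varphi$ built from the parameters
$(\alpha,\lambda,0)$, and $\rho_E$ the Euler density built from $(0,\lambda,0)$.

\begin{corollary}\label{cor}
Keep the assumptions of Theorem~\ref{th3}. There are $c,C,\delta_1>0$ such that,
for the data (b) and $\delta\le\delta_1$,
\begin{equation}\label{twosided}
c\min\Big(1,\frac{\lambda^2\eps^2}{\alpha^2}\Big)\le
\sup_{[0,T]}\|\Psi-\varphi^0\omega_0\|\le
C\min\Big(1,\frac{\lambda^2\eps^2}{\alpha^2}\Big).
\end{equation}
For the polarized data (c) one has, on $[0,T]$,
\begin{equation}\label{polar}
\|\Psi-\varphi^0\omega_0\|\le C\frac{\sqrt\delta}{h},\qquad
\big\||\Psi|^2-\rho_E\,\omega_0^2\big\|\le C(\alpha+\sqrt\delta).
\end{equation}
\end{corollary}

\begin{remark}
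Take $\lambda=1$, fix $\beta$ and let $\eps\to0$. Then $\delta\to0$ in both
geometries, and the results read as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
 & disk & cigar\\\hline
orders of $\alpha$, $\delta$ & $\eps^{1/2}$, $\eps^{3/2}$ & $\eps^{4/3}$, $\eps^{2/3}$\\
error of \eqref{red}, data (a) & $O(\eps^{11/4})$ & $O(\eps^{7/3})$\\
error of \eqref{red}, data (b) & $O(\eps^{9/4})$ & $O(\eps)$\\
error of the cubic model, data (b) & $\asymp\eps$ & $\asymp1$\\
error of the Euler density, data (c) & $O(\eps^{1/2})$ & $O(\eps^{1/3})$
\end{tabular}
\end{center}
So the cubic model gives the correct wavefunction for a disk, but not for a cigar.
\end{remark}

\begin{remark}
For exactly polarized data we do not know whether $\sqrt\delta/h$ in
\eqref{polar} can be replaced by $\delta/h$. For $\lambda\gg\alpha$, we do not
treat data with a fixed fraction of the mass in excited transversal modes.
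\end{remark}

The proof of Theorem~\ref{th1} combines the averaging argument of \cite{BCM,BLM}
with global bounds and a compactness argument in the parameters. The functional
$\cE$ is a modulated energy, in the spirit of Lin and Zhang \cite{LZ} and of
Chiron and Rousset \cite{CR}. We differentiate it along Kato's parallel transport
\cite{Ka}. Bachmann and Schraven \cite{BS} also use a relative energy in Kato's
moving frame, to prove a nonlinear adiabatic theorem for the GPE. In our problem
there is one ground state above each point $x$, and it is driven by the
semiclassical flow in $x$.

Theorems \ref{th1} and \ref{th2} are proved in Section~\ref{sec2}.
Section~\ref{sec3} constructs the reduced model, and Section~\ref{sec4} proves
Theorem~\ref{th3} and Corollary~\ref{cor}.

\section{Proof of Theorems \ref{th1} and \ref{th2}: estimates up to the caustic}
\label{sec2}

\subsection{Local theory and stability}
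Fix $T<T_*$. Let $\mathcal P_\alpha(t,s)$ be the propagator of
\[
\mathcal L_\alpha(t)=-\na S\cdot\na-\tfrac12\Delta S+\tfrac{i\alpha}2\Delta .
\]
It is unitary on $L^2$. By \cite[Lemma 2.6]{BLM} it is bounded on $B^m$,
uniformly for $\alpha\in[0,1]$ and $0\le s\le t\le T$. By interpolation the same
holds on $B^{m-2}$. Also $\mathcal L_\alpha:B^m\to B^{m-2}$ is uniformly bounded.
We use the standard product estimates
\begin{equation}\label{tame}
\|f_1f_2\|_{B^{m-2}}\le C\|f_1\|_{B^m}\|f_2\|_{B^{m-2}},\qquad
\|F(\tau,A)\|_{B^m}\le C\|e^{-i\tau\cH}A\|_{L^\infty}^2\|A\|_{B^m}.
\end{equation}
Since $B^m$ is an algebra, a contraction argument gives, for each
$p=(\eps,\alpha)\in[0,1]^2$, a unique local solution $A^p$. It continues as long
as its $B^m$ norm is bounded. By the equation, a bound in $B^m$ gives a bound for
$\pa_tA^p$ in $B^{m-2}$.

\begin{lemma}\label{lem:stab}
Suppose that $A^p$ and $A^{p'}$ are bounded by $R$ in $C([0,T'];B^m)$, with
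$T'\le T$ and $p'=(\eps',\alpha')$. Then, on $[0,T']$,
\[
\|A^p-A^{p'}\|_{B^{m-2}}\le C_R|\alpha-\alpha'|+C_R
\begin{cases}\eps^2&\text{if }\eps'=0,\\
|\eps^{-2}-\eps'^{-2}|&\text{if }\eps\eps'>0 .\end{cases}
\]
\end{lemma}
\begin{proof}
By Duhamel's formula, $A^p(t)-A^{p'}(t)$ is the integral of
$\mathcal P_\alpha(t,s)$ applied to
\[
\tfrac i2(\alpha-\alpha')\Delta A^{p'}
-i\big[F^\eps(s,A^p)-F^\eps(s,A^{p'})\big]-i(F^\eps-F^{\eps'})(s,A^{p'}).
\]
In $B^{m-2}$, the first two terms are bounded by $C_R|\alpha-\alpha'|$ and
$C_R\|A^p-A^{p'}\|_{B^{m-2}}$. If $\eps\eps'>0$, the third is bounded by
$C_R|\eps^{-2}-\eps'^{-2}|$, because $\pa_\tau F(\tau,A^{p'})$ is bounded in
$B^{m-2}$.

If $\eps'=0<\eps$, let
$\mathcal G(\tau,A)=\int_0^\tau(F(\tau',A)-F_{av}(A))\,d\tau'$, which is periodic
in $\tau$. The function $Z(s)=\mathcal G(s/\eps^2,A^{p'}(s))$ is bounded in $B^m$,
and
\[
(F^\eps-F^0)(s,A^{p'})=\eps^2\pa_sZ-\eps^2D_A\mathcal G(s/\eps^2,A^{p'})\,\pa_sA^{p'} .
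\]
The last term is $O(\eps^2)$ in $B^{m-2}$ by \eqref{tame}. Moreover
\[
\int_0^t\mathcal P_\alpha(t,s)\pa_sZ\,ds
=Z(t)+\int_0^t\mathcal P_\alpha(t,s)\mathcal L_\alpha(s)Z(s)\,ds
\]
is bounded in $B^{m-2}$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Absence of blow-up for fixed parameters}
The averaged nonlinearity obeys a better estimate than \eqref{tame}. Its starting
point is the known $L^2$ bound for the resonant operator, see \cite{GHT}.

\begin{lemma}\label{lem:av}
We have $\|F_{av}(A)\|_{B^m}\le C\|A\|_{L^\infty_xL^2_z}^2\|A\|_{B^m}$.
\end{lemma}
\begin{proof}
Write $F_{av}(f)=\mathcal T(f,f,f)$, with $\mathcal T$ antilinear in its second
argument and linear in the others. Since $d\le2$, the Strichartz estimate
$\|e^{-i\tau\cH}f\|_{L^4([0,2\pi]\times\RR^d)}\le C\|f\|_{L^2_z}$ holds. By
duality and H\"older's inequality,
\begin{equation}\label{tri}
\|\mathcal T(f_1,f_2,f_3)\|_{L^2_z}\le C\|f_1\|_{L^2_z}\|f_2\|_{L^2_z}\|f_3\|_{L^2_z}.
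\end{equation}
This bounds $|x|^mF_{av}(A)$. It also bounds $\pa_x^\gamma F_{av}(A)$, by the
Leibniz rule and the Gagliardo-Nirenberg inequalities for $L^2_z$-valued
functions,
\[
\|\na^jA\|_{L^{2k/j}_xL^2_z}\le C\|A\|_{L^\infty_xL^2_z}^{1-j/k}\|\na^kA\|^{j/k},
\qquad 0<j\le k\le m .
\]
Next, $\mathcal T$ maps eigenfunctions of $\cH$ with eigenvalues $k_1,k_2,k_3$
into the eigenspace of $k_1-k_2+k_3$. Let $\pi_j$ be the spectral projector of
$\cH$ on $[j,\infty)$. Then
$\pi_j\mathcal T((1-\pi_{j/2})f,f,(1-\pi_{j/2})f)=0$, and \eqref{tri} gives
\[
\|\pi_jF_{av}(f)\|_{L^2_z}\le C\|f\|_{L^2_z}^2\|\pi_{j/2}f\|_{L^2_z}.
\]
Squaring and summing over $j\ge1$ with weight $j^{m-1}$ bounds
$\Lambda^mF_{av}(A)$.
\end{proof}

We also need the Brezis-Gallouet inequality \cite{BG}. If $f$ is defined on $\RR$
or $\RR^2$, with values in a Hilbert space, and $\|f\|_{H^1}\le K$, then
\begin{equation}\label{BG}
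\|f\|_{L^\infty}^2\le C_K\log(2+\|f\|_{H^2}).
\end{equation}

\begin{proposition}\label{prop:glob}
For each $p\in[0,1]^2$, the solution $A^p$ exists on $[0,T]$.
\end{proposition}
\begin{proof}
Constants may depend on $p$. Put $Y=\|A^p\|_{B^m}$. By \eqref{tame} and
Lemma~\ref{lem:av},
\[
Y(t)\le C+C\int_0^t\nu Y\,ds,\qquad
\nu(t)=\begin{cases}\|e^{-it\cH/\eps^2}A^p\|_{L^\infty}^2&\text{if }\eps>0,\\
\|A^p\|^2_{L^\infty_xL^2_z}&\text{if }\eps=0.\end{cases}
\]
It suffices to prove that $\nu$ is integrable, or that $\nu\le C\log(2+Y)$.

\emph{Case $\eps>0$, $\alpha>0$.} After a dilation, \eqref{gpe} is the defocusing
cubic equation in $\RR^3$ with a quadratic potential. By \cite[\S1.2]{Ca11}, its
solution with data in $B^1$ is global and lies in
$L^{8/3}_{\rm loc}(\RR;W^{1,4})$. As $W^{1,4}(\RR^3)\subset L^\infty$, the
function $\nu$ is integrable.

\emph{Case $\eps=0$, $\alpha>0$.} The function $\Phi=e^{iS/\alpha}A^p$ conserves
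its mass and the energy
\[
\frac{\alpha^2}2\|\na\Phi\|^2+\frac12\|x\Phi\|^2
+\frac\alpha{4\pi}\int_0^{2\pi}\|e^{-i\tau\cH}\Phi\|_{L^4}^4\,d\tau .
\]
Hence $A^p$ is bounded in $H^1_xL^2_z$. Now \eqref{BG} in the variable $x$ gives
$\nu\le C\log(2+Y)$.

\emph{Case $\eps=\alpha=0$.} Let $J=\det\na_yX$, which is bounded above and below.
Since $\int F_{av}(f)\bar f\,dz$ is real, $J\|A^p(t,X(t,y))\|^2_{L^2_z}$ does not
depend on $t$. Thus $\nu$ is bounded.

\emph{Case $\eps>0$, $\alpha=0$.} The function
$b=J^{1/2}e^{-it\cH/\eps^2}A^p(t,X(t,y),\cdot)$ solves
\[
i\pa_tb=\eps^{-2}\cH b+J^{-1}|b|^2b .
\]
For almost every $y$, the energy
$E=\eps^{-2}\|\Lambda b\|_{L^2_z}^2+(2J)^{-1}\|b\|_{L^4_z}^4$ satisfies
$|\pa_tE|\le|\pa_tJ/J|E\le CE$. Its initial value is bounded in $y$, since
$\Lambda A_0\in H^2_xL^2_z$. So $b$ is bounded in $L^\infty_yH^1_z$. If $d=1$,
this bounds $\nu$. If $d=2$, then $B^m\subset L^\infty_xH^2_z$, and \eqref{BG} in
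the variable $z$ gives $\nu\le C\log(2+Y)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th1}}\label{sub:boot}
Fix $p'\in[0,1]^2$ and let $M=1+\sup_{[0,T]}\|A^{p'}\|_{B^2}$. Suppose that
$\|A^p\|_{B^2}\le M$ on some interval $[0,T']$. Since $B^2\subset L^\infty$,
estimate \eqref{tame} and Gronwall's lemma bound $A^p$ in $B^m$ on $[0,T']$, by a
constant $R$ independent of $p$ and $T'$. Lemma~\ref{lem:stab} and the inequality
$\|f\|_{B^2}^2\le C\|f\|_{B^1}\|f\|_{B^3}$ then give
$\|A^p-A^{p'}\|_{B^2}\le1/2$ on $[0,T']$, for all $p$ in a neighborhood of $p'$
independent of $T'$. By continuity in time, we can take $T'=T$ in this
neighborhood.

Finitely many such neighborhoods cover $[0,1]^2$. The $B^m$ bound is therefore
uniform, and the error estimates follow from Lemma~\ref{lem:stab}. \qed

\subsection{Proof of Theorem \ref{th2}}
Let $V(t)=\|x\Psi(t)\|^2$. The conserved energy is
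\[
E=\frac{\alpha^2}2\|\na\Psi\|^2+\frac V2+\frac\alpha{\eps^2}N
+\frac\alpha2\|\Psi\|_{L^4}^4=\frac{V(0)}2+O(\alpha).
\]
This proves (i). The first inequality in (ii) holds because $A^{0,\alpha}$ remains
a multiple of $\omega_0$. For the second, let $N_*=\sup_{[0,\pi/2]}N$. We may
assume $N_*\le1$.

Since $n\le2$, the virial identity in $x$ gives
\[
\frac{d^2V}{dt^2}+4V=4E-\frac{4\alpha}{\eps^2}N-(2-n)\alpha\|\Psi\|_{L^4}^4\le4E,
\qquad \frac{dV}{dt}(0)=O(\alpha).
\]
The kernel $\sin2(t-s)$ is nonnegative for $0\le s\le t\le\pi/2$. Hence
$V(t)\le V(0)\cos^2t+C\alpha$ on $[0,\pi/2]$.

Put $t_0=\eps^{2/n}$. On $[\pi/2-t_0,\pi/2]$ we have $V\le Ct_0^2$, because
$\alpha\le Kt_0^2$. Also $\|z\Psi\|\le C$, because $N_*\le1$. So half of the mass
lies in a set $\{|x|\le Ct_0,\ |z|\le C\}$. By the Cauchy-Schwarz inequality,
$\|\Psi\|_{L^4}^4\ge ct_0^{-n}=c\eps^{-2}$ on this time interval.

The virial identity in $z$ reads
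\[
\frac d{dt}\IM\int\bar\Psi\,z\cdot\na_z\Psi
=\frac{\|\na_z\Psi\|^2-\|z\Psi\|^2}{\eps^2}+\frac d2\|\Psi\|_{L^4}^4 .
\]
We have $\|(z+\na_z)\Psi\|^2=2N$, and
\begin{align*}
\IM\int\bar\Psi\,z\cdot\na_z\Psi&=\IM\int z\bar\Psi\cdot(z+\na_z)\Psi,\\
\|z\Psi\|^2-\|\na_z\Psi\|^2&=\RE\int(z-\na_z)\bar\Psi\cdot(z+\na_z)\Psi .
\end{align*}
Both quantities are thus $O(\sqrt{N_*})$. Integrating over $[\pi/2-t_0,\pi/2]$
gives
\[
ct_0\eps^{-2}\le C\sqrt{N_*}\,(1+t_0\eps^{-2}).
\]
As $t_0\ge\eps^2$, this bounds $N_*$ from below. \qed

\section{The reduced model: well-posedness and uniform estimates}\label{sec3}

From now on, $\langle f_1,f_2\rangle=\int f_1\bar f_2\,dz$, and $|\cdot|_k$ is
the norm of $L^k(\RR^d_z)$.

\subsection{The transversal ground state}

\begin{lemma}\label{lem:gs}
For each $s\ge0$, problem \eqref{gs} has a unique positive solution
$\chi_s\in B^1(\RR^d)$. The functions $\mu(s)$, $\chi_s$ and $\ell_s^{-1}\chi_s'$
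are smooth in $s$, the last two with values in $B^k(\RR^d)$ for every $k$. We have
\[
\chi_0=\omega_0,\qquad\mu(0)=0,\qquad \mu'(0)=g,\qquad \mu''(0)<0,\qquad \mu'>0 .
\]
Finally, $\langle\ell_sf,f\rangle\asymp|\Lambda f|_2^2$ for $f\perp\chi_s$,
locally uniformly in $s$.
\end{lemma}
\begin{proof}
By compactness, $e_s(f)=\langle\cH f,f\rangle+\frac s2|f|_4^4$ has a nonnegative
minimizer on the unit sphere of $L^2$. It solves \eqref{gs} and lies in every
$B^k$ by elliptic regularity. Any nonnegative solution $\chi_s$ is the positive,
simple ground state of $\ell_s$. For $|f|_2=1$,
\[
e_s(f)-e_s(\chi_s)=\langle\ell_sf,f\rangle+\tfrac s2\big||f|^2-\chi_s^2\big|_2^2,
\]
which proves uniqueness.

The operator $\ell_s$ has compact resolvent, so it has a spectral gap. Hence the
linearization of \eqref{gs} on real functions,
\[
(f,\nu)\mapsto\big((\ell_s+2s\chi_s^2)f-\nu\chi_s,\ \langle f,\chi_s\rangle\big),
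\]
is an isomorphism from $B^{k+2}\times\RR$ onto $B^k\times\RR$. The implicit
function theorem gives a smooth local branch of solutions. Along it, $0$ remains
the lowest eigenvalue of $\ell_s$, so the branch is $s\mapsto\chi_s$. The gap is
then locally uniform. Together with $\ell_s\ge\cH-\mu(s)$, this gives the last
assertion. Since $\chi_s'\perp\chi_s$, the function
$\ell_s^{-1}\chi_s'=(\ell_s+\langle\cdot,\chi_s\rangle\chi_s)^{-1}\chi_s'$ is
smooth too.

Differentiating \eqref{gs} gives
$(\ell_s+2s\chi_s^2)\chi_s'=\mu'\chi_s-\chi_s^3$. Pairing this with $\chi_s$ and
with $\chi_s'$, we find
\[
\mu'=\int\chi_s^4+2s\int\chi_s^3\chi_s'
=\int\chi_s^2(\chi_s+2s\chi_s')^2+2s\langle\ell_s\chi_s',\chi_s'\rangle .
\]
This is positive, since $\int\chi_s(\chi_s+2s\chi_s')=1$. At $s=0$ we get
$\mu'(0)=\int\omega_0^4=g$ and
$\mu''(0)=6\int\omega_0^3\chi_0'=-6\langle\cH\chi_0',\chi_0'\rangle$. The latter
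is negative, because $\cH\chi_0'=g\omega_0-\omega_0^3\ne0$.
\end{proof}

\subsection{The longitudinal system}

\begin{proposition}\label{prop:gren}
The lifespan $T(p)$ is positive and lower semicontinuous. Under \eqref{K}, the
solutions $(a,\theta)$ are bounded in $C([0,T];H^k)$ for every $k$, uniformly on
$\cK$, and $a(t)\in\mathcal S(\RR^n)$. For $p,p'\in\cK$ with the same $\lambda$,
\begin{equation}\label{lip}
\|(a,\theta)^p(t)-(a,\theta)^{p'}(t)\|_{H^k}
\le C_k\,t\,(|\alpha-\alpha'|+|\delta-\delta'|).
\end{equation}
\end{proposition}
\begin{proof}
This is the symmetric hyperbolic argument of \cite{Gr,Ca07}, in which we follow
the parameters. The function $f_\delta(\rho)=\int_0^\rho\mu'(\delta s)\,ds$ is
smooth in $(\delta,\rho)$, and $f_\delta'>0$. With $W=\sqrt\lambda\na\theta$ and
$v=\na S+\sqrt\lambda W$, system \eqref{gren} becomes
\begin{align*}
&\pa_ta+v\cdot\na a+\tfrac{\sqrt\lambda}2a\dv W+\tfrac12a\Delta S
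=\tfrac{i\alpha}2\Delta a,\\
&\pa_tW+v\cdot\na W+(\na^2S)W+2\sqrt\lambda f_\delta'(|a|^2)\RE(\bar a\na a)=0 .
\end{align*}
Differentiate in time the energy
\[
Y_k=\sum_{|\gamma|\le k}\int\Big(|\pa^\gamma a|^2
+\frac{|\pa^\gamma W|^2}{4f_\delta'(|a|^2)}\Big)dx .
\]
The operator $i\alpha\Delta$ is skew-adjoint. The two coupling terms of top order
add up to $\sqrt\lambda\dv(\RE(\bar a\pa^\gamma a)\pa^\gamma W)$, modulo
lower-order terms. Commutators with $\na S\cdot\na$ contain only bounded
derivatives of $S$. The material derivative of the weight is controlled by
$\|a,W\|_{W^{2,\infty}}$. Moser's estimates therefore give
\[
\frac{dY_k}{dt}\le C_k(\|a,W\|_{W^{2,\infty}})\,Y_k,
\]
locally uniformly in $p$ and in $t<T_*$. As in \cite{Gr,Ca07}, this yields a local
$H^\infty$ solution, which continues as long as the $W^{2,\infty}$ norm is
bounded.

The difference of two solutions bounded in $H^{k+2}$ solves a linear system with
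the same symmetrizer. Its source is
$O(|\alpha-\alpha'|+|\sqrt\lambda-\sqrt{\lambda'}|+|\delta-\delta'|)$ in $H^k$.
The continuity argument of \S\ref{sub:boot} then gives lower semicontinuity,
uniform bounds, and \eqref{lip} for $(a,W)$. The estimates for $\theta$ follow from
\[
\pa_t\theta+\na S\cdot\na\theta=-\tfrac12|W|^2-f_\delta(|a|^2).
\]
Given $v$, the equation for $a$ is linear and preserves $\mathcal S$, by
\cite[proof of Lemma~2.6]{BLM}.
\end{proof}

\section{Proof of Theorem \ref{th3}: the modulated energy}\label{sec4}

By continuity of the flow in $B^1$, we may assume $\Psi(0)\in\mathcal S(\RR^3)$.
Then $\Psi(t)\in\mathcal S(\RR^3)$, and the computations below are legitimate. Put
\[
(f_1,f_2)=\RE\int_{\RR^3}f_1\bar f_2,\qquad \kappa=\frac{h\alpha}2\le\frac{h^2}2,
\qquad \eta=h^2\delta^{3/2},\qquad \xi=\chi+ih\zeta .
\]
We use $\alpha\le h\le1$ and $\delta\le\delta_0$ without further mention.

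We write $f=\cO(\epsilon)$ if $f$, and each function obtained from it by finitely
many $x$-derivatives and dots, is bounded by $C\epsilon$ in
$(L^2_x\cap L^\infty_x)(B^k_z)$, for every $k$, uniformly on $[0,T]$. For functions
of $(t,x)$ alone, the space $B^k_z$ is omitted. We have
\[
\dot a=-\tfrac12a\dv v+\tfrac{i\alpha}2\Delta a,\qquad
\dot v=-x-\lambda\na f_\delta(\rho).
\]
By Proposition~\ref{prop:gren}, it follows that $a=\cO(1)$ and that all such
derivatives of $\na v$ are bounded. By Lemma~\ref{lem:gs},
\[
\chi-\omega_0=\cO(\delta),\qquad\dot\chi=\cO(\delta),\qquad\zeta=\cO(\delta^2).
\]
The functions $\chi$ and $\zeta$ are real, and $\dot\chi$, $\na\chi$, $\zeta$ are
orthogonal to $\chi$.

\subsection{The error equation}
Let $Df=\dot f+\frac12(\dv v)f$ and $L=\delta^{-1}\ell_{\delta\rho}$. Then
$L\chi=0$ and $L\zeta=\dot\chi$. Equations \eqref{gpe} and \eqref{gren} give
\[
ihDU=-\kappa\Delta U+LU+qU,\qquad ihDa=-\kappa\Delta a .
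\]
Therefore
\begin{equation}\label{eqw0}
ihDw=-\kappa\Delta w+Lw+qU-r,
\end{equation}
where
\[
r=ihDu+\kappa\Delta u-Lu=-h^2a\dot\zeta+\kappa(2\na a\cdot\na\xi+a\Delta\xi).
\]
We split this residual as
\[
r=\sigma a\chi+R,\qquad
\sigma=h^2\langle\zeta,\dot\chi\rangle-\kappa|\na\chi|_2^2 .
\]
The function $\sigma$ is real. Using
$\langle\dot\zeta,\chi\rangle=-\langle\zeta,\dot\chi\rangle$ and
$\langle\Delta\chi,\chi\rangle=-|\na\chi|_2^2$, we get
\begin{equation}\label{R}
\sigma=\cO(h^2\delta^2),\qquad R=\cO(h^2\delta),\qquad
\langle R,\chi\rangle=\cO(h^3\delta^2).
\end{equation}

We introduce Kato's generator and the associated covariant derivative:
\[
\cC f=\langle f,\chi\rangle\dot\chi-\langle f,\dot\chi\rangle\chi,\qquad \cD=D-\cC .
\]
The operator $\cC$ is real and skew-adjoint, and $\cC\chi=\dot\chi$. Hence
\[
\frac d{dt}(f_1,f_2)=(\cD f_1,f_2)+(f_1,\cD f_2),\qquad
\langle\cD f,\chi\rangle=D\langle f,\chi\rangle .
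\]
In particular $\cD R$ obeys the same bounds \eqref{R} as $R$. Since
$\|w_\perp\|\le\sqrt{\delta\cE}$ and $h\|w\|\le\sqrt\cE$, we obtain
\begin{equation}\label{Rw}
|(R,w)|+|(\cD R,w)|\le Ch^2\delta\|w_\perp\|+Ch^3\delta^2\|w\|\le C\eta\sqrt\cE .
\end{equation}
With the symmetric operator $M=L-ih\cC$, equation \eqref{eqw0} becomes
\begin{equation}\label{eqw}
\cD w=-\frac ihG+\frac ih\sigma a\chi,\qquad G=-\kappa\Delta w+Mw+qU-R .
\end{equation}

We will differentiate
\[
\mathcal F=\kappa\|\na w\|^2+(Mw,w)+\tfrac12\|q\|^2-2(R,w).
\]
By Lemma~\ref{lem:gs}, $(Lw,w)\asymp\delta^{-1}\|\Lambda w_\perp\|^2$. Since
$\langle\cC\chi,\chi\rangle=0$, we also have
$h|(i\cC w,w)|\le Ch\delta\|w\|\|w_\perp\|$. With \eqref{Rw}, this shows that for a
large constant $C_0$,
\begin{equation}\label{equiv}
\mathcal F+C_0h^2\|w\|^2+C_0\eta^2\asymp\cE+\eta^2 .
\end{equation}

\subsection{Variation of the density}
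The following lemma is the main step. The transport $\cC$ cancels a term that
would otherwise be linear in $q$. No $L^\infty$ bound on $\Psi$ is needed.

\begin{lemma}\label{lem:q}
We have
$\big|\frac12\frac d{dt}\|q\|^2-2(qU,\cD w)\big|\le C(\cE+\eta^2)$.
\end{lemma}
\begin{proof}
We start from
\[
\dot q+q\dv v=2\RE(\bar UDU)-2\chi^2\RE(\bar aDa)-2\rho\chi\dot\chi,
\qquad DU=\cD w+\cD u+\cC U .
\]
This gives
\[
\frac12\frac d{dt}\|q\|^2=2(qU,\cD w)-\frac12(q\dv v,q)+2(q,Y_1+Y_2),
\]
where
\[
Y_1=\RE(\bar U\cD u)-\chi^2\RE(\bar aDa),\qquad
Y_2=\RE(\bar U\cC U)-\rho\chi\dot\chi .
\]
It suffices to show that $\|Y_1\|+\|Y_2\|\le C(\sqrt\cE+\eta)$.

\emph{Estimate of $Y_1$.} We have
$\cD u=(Da)\xi+iha(\dot\zeta-\cC\zeta)=\cO(h)$. As $\dot\zeta-\cC\zeta$ is real,
\[
Y_1=\RE(\bar w\,\cD u)+h^2\zeta^2\RE(\bar aDa)+h^2\rho\,\zeta(\dot\zeta-\cC\zeta).
\]
Thus $\|Y_1\|\le Ch\|w\|+Ch^2\delta^4\le C(\sqrt\cE+\eta)$.

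\emph{Estimate of $Y_2$.} Write $U=b\xi+U_1$ with $b=\langle U,\chi\rangle$. Then
$U_1=w_\perp-ih\langle w,\chi\rangle\zeta$. For fixed $(t,x)$, put $P=|U_1|_4$ and
$Q=|q|_2$. The Sobolev inequality $|f|_4\le C|\Lambda f|_2$ gives
\begin{equation}\label{PQ}
\|P\|_{L^2_x}+\|Q\|_{L^2_x}\le C\sqrt\cE .
\end{equation}
Moreover $|b|+P\le C|U|_4\le C(1+Q)^{1/2}$. Distinguishing the cases $Q\le1$ and
$Q>1$, we deduce
\begin{equation}\label{bP}
(|b|+P)P\le C(P+Q).
\end{equation}
The operator $\cC$ is bounded on $L^4_z$, and
$\RE(\bar\xi\cC\xi)=\chi\dot\chi+h^2\zeta\,\cC\zeta$. Expanding $U=b\xi+U_1$, we
find
\begin{align*}
q&=(|b|^2-\rho)|\xi|^2+h^2\rho\,\zeta^2+Z_1,\\
Y_2&=(|b|^2-\rho)\RE(\bar\xi\cC\xi)+h^2\rho\,\zeta\,\cC\zeta+Z_2,
\end{align*}
with $|Z_1|_2+|Z_2|_2\le C(|b|+P)P$. Since $|\xi|_4\ge|\chi|_4\ge c>0$, the first
identity and \eqref{bP} give
\[
\big||b|^2-\rho\big|\le C(P+Q+h^2\delta^4\rho).
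\]
By the second identity, $|Y_2|_2$ obeys the same bound. We take the $L^2_x$ norm
and use \eqref{PQ}.
\end{proof}

\subsection{The energy estimate}
In this subsection, $\simeq$ means equality up to $O(\cE+\eta^2)$.

\emph{Kinetic term.} We have
$[\cD,\pa_j]=-\pa_jv\cdot\na-\frac12\pa_j\dv v+\pa_j\cC$. This commutator
contributes at most $C\kappa\|\na w\|(\|\na w\|+\|w\|)\le C\cE$. Hence
\[
\frac d{dt}\,\kappa\|\na w\|^2\simeq2(-\kappa\Delta w,\cD w).
\]

\emph{Transversal term.} We have
\[
\frac d{dt}(Mw,w)=2(Mw,\cD w)+\big((\dot L+[L,\cC])w,w\big)-h(i\dot\cC w,w).
\]
The operator $\dot L$ is the multiplication by a bounded function, because
$L=\delta^{-1}\cH+\rho\chi^2-f_\delta(\rho)$. Differentiating $L\chi=0$ gives
$L\dot\chi=-\dot L\chi$. So $L\cC=-\langle\cdot,\chi\rangle\dot L\chi$ is bounded,
and so is its adjoint $-\cC L$. The operator $\dot L+[L,\cC]$ is therefore bounded
and symmetric, and it annihilates $\chi$. Its contribution is $O(\|w_\perp\|^2)$.

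Next, $\dot\cC f=\langle f,\chi\rangle\ddot\chi-\langle f,\ddot\chi\rangle\chi$,
so that $\langle\dot\cC\chi,\chi\rangle=0$. The last term is thus
$O(h\delta\|w\|\|w_\perp\|)$. We conclude that
\[
\frac d{dt}(Mw,w)\simeq2(Mw,\cD w).
\]

\emph{Sum of the terms.} By \eqref{Rw}, $\frac d{dt}(R,w)\simeq(R,\cD w)$. Using
Lemma~\ref{lem:q}, equation \eqref{eqw} and $(G,iG)=0$, we arrive at
\[
\frac{d\mathcal F}{dt}\simeq2(G,\cD w)=\frac2h(G,i\sigma a\chi).
\]
We bound the four parts of $G$ in turn, using \eqref{R}:
\begin{align*}
h^{-1}|(\kappa\Delta w,i\sigma a\chi)|&\le Ch\delta^2\kappa\|\na w\|\le C\eta\sqrt\cE,\\
h^{-1}|(Mw,i\sigma a\chi)|&=|(w,\sigma a\dot\chi)|\le Ch^2\delta^3\|w_\perp\|\le C\eta\sqrt\cE,\\
h^{-1}|(qU,i\sigma a\chi)|&\le Ch\delta^2\|q\|\,\|w+iha\zeta\|\le C(\cE+\eta^2),\\
h^{-1}|(R,i\sigma a\chi)|&\le Ch^4\delta^4\le C\eta^2 .
\end{align*}
The second line uses $M\chi=-ih\dot\chi$ and $\dot\chi\perp\chi$. The third uses
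$(qa\chi,i\sigma a\chi)=0$, which holds because $q$ and $\sigma$ are real. Hence
$d\mathcal F/dt\simeq0$.

\emph{The $L^2$ norm.} In \eqref{eqw0} write $qU=qw+qu$. The operator
$-\kappa\Delta+L+q$ is symmetric, so
\[
\frac d{dt}\,h^2\|w\|^2=2h\big(-i(qu-\sigma a\chi-R),w\big).
\]
By \eqref{R}, the right-hand side is at most
$Ch\|q\|\|w\|+Ch^3\delta^2\|w\|+Ch^3\delta\|w_\perp\|\le C(\cE+\eta^2)$.

Gronwall's lemma, applied to the left-hand side of \eqref{equiv}, now proves
\eqref{main}.

\emph{The three classes of data.} Since $\|u-a\chi\|\le Ch\delta^2$ and
$h\delta=\eps^2$, estimate \eqref{main} gives
\[
e\le C\big(h^{-1}\sqrt{\cE(0)}+\eps^2\sqrt\delta\big).
\]
In case (a), $w(0)=0$ and $q(0)=\cO(h^2\delta^4)$, so $\cE(0)\le C\eta^2$.

In case (b), $q(0)=0$ and $w(0)=-iha_0\zeta(0)$, so $\cE(0)\le Ch^2\delta^3$. If
$\Delta S_0=0$, then $\dot\rho(0)=-\alpha\IM(\bar a_0\Delta a_0)$. Thus $\zeta(0)$
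gains a factor $\alpha\le h$, and $\cE(0)\le C\eta^2$.

In case (c), $w(0)$ and $q(0)$ are $\cO(\delta)$, so $\cE(0)\le C\delta$. This
completes the proof of Theorem~\ref{th3}. \qed

\subsection{Proof of Corollary \ref{cor}}
Note that $\lambda^2\eps^2/\alpha^2=\delta/h$. Let $(a^0,\theta^0)$ solve
\eqref{gren} with parameters $(\alpha,\lambda,0)$, and put
$\Theta=\theta-\theta^0$. Then
\[
|\varphi-\varphi^0|=|ae^{i\Theta/h}-a^0| .
\]
By \eqref{lip}, $\|\varphi-\varphi^0\|\le C\delta/h$ and
$\|\rho-\rho_E\|\le C(\alpha+\delta)$. Combined with $\chi-\omega_0=\cO(\delta)$,
Theorem~\ref{th3} and conservation of mass, these bounds give \eqref{polar} and the
upper bound in \eqref{twosided}.

For the lower bound, fix a ball $\Omega\subset\RR^n$ on which $|a_0|$ is bounded
below. By \eqref{lip}, $a-a^0$, $\Theta$ and their $x$-derivatives are
$O(\delta t)$. Subtracting the two systems \eqref{gren}, we get on $\Omega$
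\[
\pa_t(a-a^0)=O(\delta t),\qquad
\pa_t\Theta=-\tfrac12\mu''(0)\,\delta\,|a_0|^4+O(\delta t+\delta^2).
\]
Since $\mu''(0)<0$, it follows that $a-a^0=O(\delta t^2)$ and
$\Theta\asymp\delta t$ on $\Omega$, when $t$ and $\delta$ are small.

Choose $t=t_1\min(1,h/\delta)$, with $t_1\le T$ a small constant. Then
$0\le\Theta/h\le1$ on $\Omega$, and at this time
\[
\|\varphi-\varphi^0\|\ge c\frac{\delta t}h-C\delta t^2\ge c'\min(1,\delta/h).
\]
Finally, $1-\langle\chi,\omega_0\rangle=\frac12|\chi-\omega_0|_2^2=O(\delta^2)$.
Projecting on $\omega_0$ and using Theorem~\ref{th3}(b), we obtain
\[
\|\Psi-\varphi^0\omega_0\|\ge\|\varphi-\varphi^0\|-C\delta^{3/2}.
\]
As $\min(1,\delta/h)\ge\delta$ for $\delta\le1$, the last term is absorbed when
$\delta_1$ is small. \qed

\end{document}
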